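# Self-normalization without dimension reduction: univariate critical values are valid in every Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-normalized tests for dependent functional data reduce the dimension or split the sample, because the fully functional statistic has a null limit that depends on an unknown covariance operator. We show that neither step is needed. For every quadratic self-normalizer and every level up to 5%, the limiting rejection probability is largest when this operator has rank one. The univariate critical values of Lobato, of Student and of fixed-$b$ kernel tests are therefore valid, and best possible, in every Hilbert space. This gives a tuning-free two sample test for covariance operators that detects all alternatives at the root-$N$ rate. The test allows dependent samples of unequal size and is valid uniformly, with no condition on the dimension or the spectrum. All eigenvalues and eigenfunctions can be compared simultaneously, without trimming or eigenvalue gaps. A bounded version of the statistic is valid for arbitrary norms.

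## 1. Introduction

Comparing the covariance operators of two temporally dependent functional sequences is a basic problem of functional data analysis. Its main difficulty is the long run covariance operator, whose estimation requires a bandwidth. Zhang and Shao [22] avoided the bandwidth by combining functional principal components with the self-normalization (SN) method of Lobato [14] and Shao [16]. Their covariance test uses a fixed number $K$ of components and cannot see differences outside their span. Their eigenvalue and eigenfunction tests need a trimming constant. All three tests assume separated eigenvalues, and they allow dependence between the samples only when the sample sizes are asymptotically equal. The authors asked whether the dimension could grow with the sample size.

One would like to take $K=\infty$ and divide the squared norm of the estimator by the integrated squared norm of its centered recursive estimates. The limit of this ratio is not pivotal, and later work has gone around this obstacle in several ways. Dette *et al.* [7] and Bastian [2] recovered a pivot by testing whether a distance exceeds a positive threshold. Wang and Shao [19] obtained one in high dimensions from a trimmed U-statistic, provided that no eigenvalue dominates. Zhang and Shao [23, 24] and Ghoshal and Shao [9] split the sample, learn a direction from one part and test on the other, which brings in a splitting ratio.

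We show that the ratio can be used as it stands. Its limit is not pivotal, but its upper tail is dominated by the univariate one. The same holds for every normalizer that is a nonnegative quadratic form in the residuals (Theorem 3.1). The bound is uniform over covariance operators, and so the resulting inference needs no restriction on the dimension (Theorem 3.2).

The closest earlier result concerns a known variance. Székely and Bakirov [18] proved that a nonnegative Gaussian quadratic form with mean one has the $\chi_1^2$ tail as an upper bound at levels up to 0.215. In our problem the threshold is random and depends on the same unknown eigenvalues as the numerator, so the quadratic form is indefinite. We borrow from Bock *et al.* [4] and Roosta-Khorasani and Székely [15] the idea of differentiating along a transfer between two eigenvalues and locating the mode of a gamma convolution. Our theorem plays the role for unknown covariance operators that the theorem of Bakirov and Székely [1] plays for unequal variances in Ibragimov and Müller [11].

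The price is that the test is conservative when the rank exceeds one. Section 4 shows that the cost is a bounded factor in the radius of the confidence ball. Proofs are in the Appendix.

## 2. Methodology

Let $(X_t,Y_t)$ be a stationary sequence of mean zero elements of a separable Hilbert space, with covariance operators $C_X$ and $C_Y$. We observe $X_1,\dots,X_{N_1}$ and $Y_1,\dots,Y_{N_2}$, where $N_1\ge N_2$. Put $\mathcal X_t=X_t\otimes X_t$ and $\mathcal Y_t=Y_t\otimes Y_t$. Operators carry the Hilbert–Schmidt norm.

It is convenient to treat a stationary pair $(U_t,V_t)$ in an arbitrary separable Hilbert space $\mathbb H$, with parameter $\vartheta=\mathbb EU_t+\mathbb EV_t$. Write $[x]=\min(1,\max(x,0))$. For $0\le r\le1$ let
$$
u_t(r)=[rN_2-t+1]\quad(t\le N_2),\qquad u_t(r)=[r(N_1-N_2)-(t-N_2)+1]\quad(t>N_2),
$$
and define the recursive estimates
$$
\hat\vartheta(r)=\frac1{N_1}\sum_{t\le N_1}u_t(r)U_t+\frac1{N_2}\sum_{t\le N_2}u_t(r)V_t,\qquad \hat\vartheta=\hat\vartheta(1).
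$$
Thus $\hat\vartheta(r)$ uses a fraction $r$ of the common observation period and a fraction $r$ of the remaining period, and $\mathbb E\hat\vartheta(r)=r\vartheta$. A related time change was used for scalar series by Wang *et al.* [20].

Let $b$ be a standard Brownian motion and let $c_\alpha$ be the upper $\alpha$-quantile of
$$
W_1=\frac{b(1)^2}{\int_0^1\{b(r)-rb(1)\}^2\,dr}.
$$
From [14], $c_{0.10}\approx28.3$ and $c_{0.05}\approx45.4$. Our confidence set for $\vartheta$ is the closed ball with center $\hat\vartheta$ and radius $R$, where
$$
R^2=c_\alpha\int_0^1\|\hat\vartheta(r)-r\hat\vartheta\|^2\,dr. \tag{2.1}
$$

### 2.1. Covariance operator

Take $U_t=\mathcal X_t$ and $V_t=-\mathcal Y_t$, so that $\vartheta=C_X-C_Y$ and $\hat\vartheta=\hat C_X-\hat C_Y$. We reject $C_X=C_Y$ when $\|\hat C_X-\hat C_Y\|>R$. For $N_1=N_2$ this is, up to interpolation, the statistic of [22] with $K=\infty$ and with the SN matrix replaced by its trace.

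### 2.2. Eigenvalues and eigenfunctions

Take $U_t=(\mathcal X_t,0)$ and $V_t=(0,\mathcal Y_t)$ in the direct sum, so that $\vartheta=(C_X,C_Y)$. Call the resulting radius $R_*$. Let $\lambda_X^j$ be the eigenvalues of $C_X$ in decreasing order and let $(\hat\lambda_X^j,\hat\phi_X^j)$ be the empirical eigenpairs. Let $\hat g_{X,j}=\inf_{i\ne j}|\hat\lambda_X^i-\hat\lambda_X^j|$, and use the same notation for $Y$.

We reject the equality of the eigenvalues with indices in a set $I$, which may be infinite, when
$$
\sum_{j\in I}(\hat\lambda_X^j-\hat\lambda_Y^j)^2>2R_*^2. \tag{2.2}
$$
We reject the hypothesis that $\lambda_X^j$ and $\lambda_Y^j$ have a common eigenfunction when
$$
\sin\angle(\hat\phi_X^j,\hat\phi_Y^j)>2R_*\big(\hat g_{X,j}^{-2}+\hat g_{Y,j}^{-2}\big)^{1/2}. \tag{2.3}
$$

### 2.3. Other norms

Now let the data lie in a separable Banach space, such as the continuous kernels with the supremum norm. Define
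$$
\hat\xi_k=\sqrt2\,\pi k\int_0^1\{\hat\vartheta(r)-r\hat\vartheta\}\sin(\pi kr)\,dr,\qquad
T_\psi(\vartheta)=\sum_{k\ge1}\frac1{\pi^2k^2}\,\psi\!\left(\frac{\|\hat\xi_k\|}{\|\hat\vartheta-\vartheta\|}\right).
$$
In a Hilbert space with $\psi(y)=y^2$, Parseval's identity shows that (2.1) rejects when $T_\psi(\vartheta)<1/c_\alpha$.

For general norms we use a nondecreasing $\psi$ with $\psi(0)=\psi(0+)=0$ and $\psi=1$ on $[1,\infty)$. Examples are $\min(y^2,1)$ and $1\{y\ge1\}$. The second choice is a weighted form of the comparison with an orthogonal sample in Subba Rao [17].

## 3. Theoretical results

Throughout, $Z_0,Z_1,\dots$ are independent standard normal variables. Our main result is the following inequality.

**Theorem 3.1.** *Let $\xi_0,\xi_1,\dots$ be i.i.d. centered Gaussian elements of a separable Hilbert space. Let $a_k\ge0$ be summable. If*
$$
P\Big(Z_0^2>\sum_{k\ge1}a_kZ_k^2\Big)\le0.05,
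$$
*then*
$$
P\Big(\|\xi_0\|^2>\sum_{k\ge1}a_k\|\xi_k\|^2\Big)\le P\Big(Z_0^2>\sum_{k\ge1}a_kZ_k^2\Big). \tag{3.1}
$$
*More generally, with $b_k=a_k/(1+a_k)$, inequality (3.1) holds whenever*
$$
\text{(A)}\quad\max_ka_k\ge\tfrac52\qquad\text{or}\qquad\text{(B)}\quad\sum_k\big(b_k+\tfrac12b_k^2\big)\ge3.
$$
*Equality holds when the covariance operator has rank one.*

Some restriction on the level is necessary, since by [18] the inequality fails at large levels even in the known variance limit. We do not know the largest level that works for all weights.

**Corollary 3.1.** *(i) For every Brownian motion $B$ in a separable Hilbert space and every $c\ge5\pi^2/2$,*
$$
P\Big(\|B(1)\|^2>c\int_0^1\|B(r)-rB(1)\|^2\,dr\Big)\le P(W_1>c).
$$
*This covers $c=c_\alpha$ for all $\alpha\le0.10$.*

*(ii) Let $\eta_1,\dots,\eta_n$ be i.i.d. Gaussian in a separable Hilbert space, with mean $\mu$, and let $s^2=(n-1)^{-1}\sum\|\eta_i-\bar\eta\|^2$. Let $t_{n-1,\alpha}$ be the two-sided Student critical value. For all $n\ge2$ and $\alpha\le0.05$,*
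$$
P\big(\sqrt n\,\|\bar\eta-\mu\|>t_{n-1,\alpha}\,s\big)\le\alpha .
$$

**Remark 3.1.** The limiting normalizer of a fixed-$b$ test with a continuous positive semidefinite kernel (Kiefer and Vogelsang [12]) has the form $\sum w_k\|\xi_k\|^2$, by Mercer's expansion. The same is true of series and batch means tests. Theorem 3.1 therefore applies to all of them.

For the main effect in a repeated measures design, part (ii) is the "conservative test" that Geisser and Greenhouse [8] derived from Box's two-moment approximation [5]. We know of no earlier proof of its exact validity.

We turn to dependent data and use the dependence measure of Hörmann and Kokoszka [10]. Let $\mathcal P$ be a class of laws of $(U_t,V_t)$, and put $\zeta_t=(U_t-\mathbb EU_t,\,V_t-\mathbb EV_t)$. Limits are taken as $N_2\to\infty$, with $N_1\ge N_2$ arbitrary.

**Assumption 3.1.** Under each law in $\mathcal P$, $\zeta_t=f(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. $\varepsilon_t$. Let $\zeta_t^{(m)}$ be obtained by replacing $\varepsilon_{t-m},\varepsilon_{t-m-1},\dots$ with independent copies. The numbers
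$$
\nu_m=\sup_{\mathcal P}\big(\mathbb E\|\zeta_m-\zeta_m^{(m)}\|^2\big)^{1/2}
$$
are summable, and $\|\zeta_0\|^2$ is uniformly integrable over $\mathcal P$.

**Assumption 3.2.** $\liminf\,\inf_{\mathcal P}N_2\,\mathbb E\|\hat\vartheta-\vartheta\|^2>0$.

Neither assumption involves the dimension or the decay of eigenvalues. Since $\|x\otimes x-y\otimes y\|\le(\|x\|+\|y\|)\|x-y\|$, Assumption 3.1 holds in Sections 2.1 and 2.2 for any $L^4$-$m$-approximable sequence $(X_t,Y_t)$, the condition used in [22].

**Theorem 3.2.** *Suppose Assumptions 3.1 and 3.2 hold and $\alpha\le0.10$. Then:*

*(i) $\limsup\,\sup_{\mathcal P}P(\|\hat\vartheta-\vartheta\|>R)\le\alpha$. Equality holds if $\mathcal P$ contains a law under which $U_t$ and $V_t$ lie in a common one-dimensional subspace.*

*(ii) $\mathbb ER^2/\mathbb E\|\hat\vartheta-\vartheta\|^2\to c_\alpha/6$, uniformly over $\mathcal P$.*

*(iii) If $L_N\to\infty$, then $P(\|\hat\vartheta\|>R)\to1$ uniformly over the laws in $\mathcal P$ with $\sqrt{N_2}\,\|\vartheta\|\ge L_N$.*

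**Corollary 3.2.** *Suppose the conditions of Theorem 3.2 hold for the pair in Section 2.2. The probability that (2.2) or (2.3) rejects a true hypothesis, for at least one $I$ or $j$, is at most $\alpha+o(1)$ uniformly over $\mathcal P$.*

*Test (2.2) is consistent when $N_2\sum_{j\in I}(\lambda_X^j-\lambda_Y^j)^2\to\infty$. Test (2.3) is consistent when the $j$th eigenvalue gaps are bounded away from zero and $\sqrt{N_2}\sin\angle(\phi_X^j,\phi_Y^j)\to\infty$.*

Eigenvalue gaps thus affect only the power. Validity holds with ties of any multiplicity.

For general norms, let $t_{\psi,\alpha}$ be the lower $\alpha$-quantile of $T_\psi^0=\sum_k(\pi k)^{-2}\psi(|Z_k|/|Z_0|)$.

**Theorem 3.3.** *Let $\mathbb B$ be a separable Banach space. Suppose $\sqrt{N_2}\{\hat\vartheta(r)-r\vartheta\}$ converges weakly in $C([0,1],\mathbb B)$ to a nonzero Brownian motion. Let $\psi$ be bounded as in Section 2.3. For every $\alpha\in(0,1)$,*
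$$
\limsup P\{T_\psi(\vartheta)<t_{\psi,\alpha}\}\le\alpha .
$$
*For $\psi(y)=1\{y\ge1\}$ the probability converges to $\alpha$, whatever the covariance. If $\vartheta\ne0$, then $P\{T_\psi(0)<t_{\psi,\alpha}\}\to1$.*

**Remark 3.2.** The indicator version is exactly pivotal, but a rejection requires comparison with at least $1/\alpha-1$ of the coefficients $\hat\xi_k$. It therefore relies on more frequencies than (2.1), which puts most of its weight on the first few. Theorem 3.3 is a short consequence of the S-inequality of Latała and Oleszkiewicz [13]. That argument needs $\psi$ to be constant on $[1,\infty)$ and does not give Theorem 3.1. We do not know whether (3.1) holds for all norms.

## 4. Numerical illustration

The values below are computed for the Gaussian limit at $\alpha=0.05$. We report no simulations. Suppose the long run covariance has $d$ equal nonzero eigenvalues, and put $y=\sqrt{c_{0.05}}$. The rejection probability is $y/\sinh y$ for $d=2$ and $y^3\coth y/\sinh^2y$ for $d=4$. The oracle radius $\rho$ is the 95% quantile of $\|B(1)\|$, which requires the covariance operator to be known.

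| $d$ | 1 | 2 | 4 | $\to\infty$ |
|---|---|---|---|---|
| Rejection probability (%) | 5.0 | 1.6 | 0.17 | 0 |
| Root mean square radius divided by $\rho$ | 1.40 | 1.59 | 1.79 | 2.75 |

The level drops quickly, but the radius grows slowly. The last ratio is below 2.8 for every covariance operator. Indeed, the S-inequality (Section A.7) gives
$$
\mathbb E\|B(1)\|^2\le\rho^2\,\mathbb E\max(1,Z_0^2/1.96^2)\le1.023\,\rho^2,
$$
and the mean square radius is $(c_{0.05}/6)\,\mathbb E\|B(1)\|^2$.

## Appendix: Proofs

### A.1. Preliminaries

We write $\Gamma_\nu$ for a gamma variable with shape $\nu$ and scale one, $\gamma$ (with indices or primes) for copies of $\Gamma_{1/2}$, and $\mathcal E,\mathcal E'$ for copies of $\Gamma_1$. Distinct symbols denote independent variables, and $f_U$ is the density of $U$. We use three standard facts.

* **(F1)** If $0\le c\le c'$, then $c'\Gamma_\nu\overset d=c\Gamma_\nu+P$ for some independent $P\ge0$.
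* **(F2)** Every linear combination of independent gamma variables is unimodal. It is self-decomposable, and all self-decomposable laws are unimodal (Yamazato [21]).
* **(F3)** $\mathbb E\{\Gamma_\nu\,\varphi(\Gamma_\nu)\}=\nu\,\mathbb E\varphi(\Gamma_\nu+\mathcal E)$.

Let $\lambda_i$ be the eigenvalues of the covariance operator of $\xi_0$. We may assume that they are not all zero. By truncation we may also assume that finitely many are nonzero, because the quadratic forms involved have no atoms. Then $\|\xi_k\|^2/2$ has the law of $A_k=\sum_i\lambda_i\gamma_{ik}$. We must show that
$$
P(Q>0),\qquad Q=A_0-\sum_ka_kA_k,
$$
is largest when only one $\lambda_i$ is nonzero.

**Lemma A.1.** *Suppose finitely many $a_k$, and at least one, are nonzero. Let $i\ne j$ and $\lambda_i,\lambda_j>0$. Put $S=\lambda_i\mathcal E+\lambda_j\mathcal E'$ and $h=f_{Q+S}+\sum_ka_k^2f_{Q-a_kS}$. Then*
$$
(\partial_{\lambda_i}-\partial_{\lambda_j})P(Q>x)=-\tfrac12(\lambda_i-\lambda_j)\,h'(x),
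$$
*and $h'(x)$ is continuous in the positive coordinates of $\lambda$.*

*Proof.* The characteristic functions of $Q+S$ and $Q-a_kS$ are $O(|t|^{-4})$. This gives the continuity and justifies the following Fourier inversions. Differentiating the characteristic function of $Q$ yields
$$
2\,\partial_{\lambda_i}P(Q>x)=f_{Q+\lambda_i\mathcal E}(x)-\sum_ka_kf_{Q-a_k\lambda_i\mathcal E}(x).
$$
For nonzero real $\mu,\mu'$, partial fractions give
$$
f_{Q+\mu\mathcal E}-f_{Q+\mu'\mathcal E}=-(\mu-\mu')f'_{Q+\mu\mathcal E+\mu'\mathcal E'}.
$$
Subtract the formulas for $i$ and $j$. ∎

### A.2. Proof of (3.1) under (A)

Relabel the weights so that $a=a_1\ge5/2$, and normalize $\sum\lambda_i=1$. The main step is the inequality
$$
P(A_0-aA_1>x)\le\Pi(x):=P(\gamma-a\gamma'>x),\qquad x\ge0. \tag{A.1}
$$
By continuity it suffices to treat $x>0$.

**Lemma A.2.** *Inequality (A.1) holds if at most two eigenvalues are nonzero.*

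*Proof.* Rescale so that the eigenvalues are $1\pm\delta$. We show that $H(\delta)=P(A_0-aA_1>x)$ is nondecreasing on $(0,1)$.

We have $A_0\overset d=u\mathcal E$, where $u=1+\delta\cos\theta$ and $\theta$ is uniform on $(0,\pi)$. The Laplace transform of $A_1$ then gives
$$
H=\mathbb E\Psi,\qquad\Psi=ue^{-x/u}D^{-1/2},\qquad D=(u+a)^2-a^2\delta^2 .
$$
Integration by parts gives $\mathbb E(\cos\theta\,\Psi_u)=\delta\,\mathbb E(\sin^2\theta\,\Psi_{uu})$. Hence
$$
H'(\delta)=\delta\,\mathbb E\{\sin^2\theta\,\Psi_{uu}+a^2\Psi/D\}.
$$
Put $\kappa=1-\delta^2$, $\sigma=1-u(u+a)/D$ and $z=x/u+\sigma$. Direct differentiation shows that
$$
u^2\Psi_{uu}/\Psi=z^2-2z+2\sigma^2-a^2\kappa/D .
$$
Now $z^2-2z\ge-1$ and $u^2-\kappa\sin^2\theta=(\delta+\cos\theta)^2$. So it is enough to prove
$$
\sin^2\theta\,(1-2\sigma^2)\le(\delta+\cos\theta)^2a^2/D. \tag{A.2}
$$

Let $v=\kappa/u$ and $\Delta=D/u=u+2a+a^2v$. Then
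$$
\delta^2\sin^2\theta=u(2-u-v),\qquad\delta(\delta+\cos\theta)=u(1-v),\qquad\sigma=a(1+av)/\Delta .
$$
In particular $2-u-v\ge0$, and (A.2) becomes
$$
(2-u-v)(1-2\sigma^2)\Delta\le a^2(1-v)^2. \tag{A.3}
$$
From $(\sigma-\frac23)^2\ge0$ we obtain $9(1-2\sigma^2)\Delta\le M$, where $M=17u+10a-7a^2v$. If $M\le0$, then (A.3) is clear.

If $M>0$, then
$$
0<17(2-u-v)+M=34+10a-(17+7a^2)v\le(34+10a)(1-v),
$$
because $17+7a^2\ge34+10a$ for $a\ge5/2$. By the arithmetic–geometric mean inequality, the left side of (A.3) is at most $(34+10a)^2(1-v)^2/612$. Finally, $(34+10a)^2\le23.6^2a^2<612a^2$. ∎

**Lemma A.3.** *Let $Q=A_0-aA_1$, and suppose $\lambda_l\ge\lambda_i\ge\lambda_j>0$ for three distinct indices. Then the function $h$ of Lemma A.1, for the pair $(i,j)$, is nonincreasing on $(0,\infty)$.*

*Proof.* We have $S\overset d=\Lambda\Gamma_2$, with $\Lambda$ uniform on $[\lambda_j,\lambda_i]$. So $h$ is a mixture over $\Lambda$, and we may fix $\Lambda$ and rescale it to one. Then $\lambda_i,\lambda_l\ge1$ and $h=\eta*f_Q$, where
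$$
\eta(t)=te^{-t}\quad(t>0),\qquad\eta(t)=|t|e^{-|t|/a}\quad(t<0).
$$

We next decompose $Q$. By (F1), $Q\overset d=(A_0-A_1)-P$ with $P\ge0$ independent. Comparing characteristic functions,
$$
A_0-A_1\overset d=\Big(2\sum_r\lambda_r^2\gamma_r\Big)^{1/2}Z_0,\qquad\mathcal E-\mathcal E'\overset d=(2\mathcal E)^{1/2}Z_0 .
$$
Since two of the $\lambda_r$ are at least one, (F1) gives $\sum\lambda_r^2\gamma_r\overset d=\mathcal E+P'$ with $P'\ge0$ independent. Therefore
$$
Q\overset d=(\mathcal E-\mathcal E')+(2P')^{1/2}Z_0-P. \tag{A.4}
$$

Let $h_1$ be the convolution of $\eta$ with the Laplace density $\frac12e^{-|t|}$. For $x\ge0$ and $b=a/(1+a)\ge5/7$,
$$
2h_1(x)=e^{-x}\big(\tfrac12x^2+\tfrac12x+\tfrac14+b^2\big),
$$
$$
-2e^xh_1'(x)=\tfrac12(x-\tfrac12)^2+b^2-\tfrac38>0 .
$$
Since $\eta(-t)\ge\eta(t)$ for $t>0$, we also have
$$
h_1(-x)-h_1(x)=\tfrac12\int_0^\infty\{\eta(-t)-\eta(t)\}\big(e^{-|x-t|}-e^{-x-t}\big)\,dt\ge0 .
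$$

Thus $h_1$ is the sum of the symmetric unimodal function $h_1(|x|)$ and a nonnegative function supported on $(-\infty,0]$. The convolution of either part with a centered normal law is nonincreasing on $(0,\infty)$. This property is preserved by mixtures and by shifts to the left, so (A.4) completes the proof. ∎

To prove (A.1), fix $\epsilon>0$ and maximize $P(A_0-aA_1>x)+\epsilon\sum\lambda_r^2$ over the simplex. Suppose a maximizer has at least three positive coordinates, and let $\lambda_i\ge\lambda_j$ be the two smallest of them. Move to $(\lambda_i+t,\lambda_j-t)$. By Lemma A.1, the derivative of the objective is
$$
(\lambda_i-\lambda_j+2t)\{2\epsilon-\tfrac12h_t'(x)\}.
$$
By Lemma A.3 and continuity, this is positive for small $t>0$, a contradiction. So a maximizer has at most two positive coordinates, and Lemma A.2 bounds the maximum by $\Pi(x)+\epsilon$. Letting $\epsilon\to0$ proves (A.1).

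It remains to restore the other weights. The function $\Pi$ is convex on $[0,\infty)$, because $\gamma$ has a decreasing density. Put $D_i=\sum_{k\ge2}a_k\gamma_{ik}$. These variables are i.i.d., so (A.1) and Jensen's inequality give
$$
P(Q>0)\le\mathbb E\,\Pi\Big(\sum_i\lambda_iD_i\Big)\le\mathbb E\,\Pi(D_1).
$$
The last expression is the right side of (3.1). ∎

### A.3. Proof of (3.1) under (B)

We first bound how fast a density can fall to the right of its mode.

**Lemma A.4.** *Let $W=V+\Gamma_{3/2}$ with $V$ independent, and let $m$ maximize $f=f_W$. Then*
$$
f(m+x)\ge f(m)\,P(\Gamma_{3/2}>x),\qquad x>0.
$$
*Consequently, for $\mu>0$,*
$$
\mathbb Ef(m+\mu\mathcal E)\ge f(m)\Big\{1-\Big(\frac\mu{1+\mu}\Big)^{3/2}\Big\}.
$$

*Proof.* Take $m=0$ and put $F(x)=e^xf(x)/f(0)$. For a positive measure $\omega$,
$$
F(x)=2\int(x-v)_+^{1/2}\,\omega(dv),\qquad F'(x)=\int_{v<x}(x-v)^{-1/2}\,\omega(dv)\quad\text{a.e.}
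$$
For $x,s>0$ we have the identity
$$
(x+s)^{-1/2}=\int_0^s(s-y)^{-1/2}k(x,y)\,dy,\qquad k(x,y)=\frac{\sqrt x}{\pi\sqrt y\,(x+y)}.
$$
Hence $F'(x)\ge\int_0^\infty F'(-y)k(x,y)\,dy$, with equality if $\omega$ is carried by $(-\infty,0)$.

The function $y\mapsto F'(-y)$ is a probability density on $(0,\infty)$, with tail $F(-y)\le e^{-y}$. Since $k(x,\cdot)$ is decreasing,
$$
F'(x)\ge\int_0^\infty e^{-y}k(x,y)\,dy .
$$
Both inequalities are equalities if the law of $V$ is replaced by Lebesgue measure on $(-\infty,0)$. In that case $f=1$ on the left and $f(x)=P(\Gamma_{3/2}>x)$ on the right. Integrating from $F(0)=1$ gives the first claim. The second follows from $P(\Gamma_{3/2}>\mu\mathcal E)=1-(1+1/\mu)^{-3/2}$. ∎

We may assume that finitely many weights are nonzero. Otherwise, multiply the weights by $1+\epsilon$, which makes (B) strict, then truncate and pass to the limit. Since
$$
a_k(1-b_k^{3/2})=b_k+\frac{b_k^2}{1+\sqrt{b_k}}\ge b_k+\tfrac12b_k^2,
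$$
condition (B) gives $\sum_ka_k(1-b_k^{3/2})\ge3$.

Scale so that $\lambda_1=1$ is the largest eigenvalue, and let $\lambda_j>0$ with $j\ne1$. Put $S=\mathcal E+\lambda_j\mathcal E'$, $W=Q+S$ and $f=f_W$. Let $m$ be any maximizer of $f$. Applying (F3) to each summand of $W$ gives
$$
\begin{aligned}
2mf(m)={}&\sum_i\lambda_i\,\mathbb Ef(m-\lambda_i\mathcal E)+2\,\mathbb Ef(m-\mathcal E)+2\lambda_j\,\mathbb Ef(m-\lambda_j\mathcal E)\\
&-\sum_{i,k}a_k\lambda_i\,\mathbb Ef(m+a_k\lambda_i\mathcal E).
\end{aligned}
$$
The expectations in the first line are at most $f(m)$. The variable $W$ contains the summand $\gamma_{10}+\mathcal E\overset d=\Gamma_{3/2}$. So Lemma A.4 and $\lambda_i\le1$ bound each expectation in the second line below by $f(m)(1-b_k^{3/2})$. Hence
$$
2m\le\sum_i\lambda_i+2+2\lambda_j-3\sum_i\lambda_i\le0 .
$$
By (F2), $f_{Q+S}$ is nonincreasing on $[0,\infty)$.

Let $m_Q$ be a mode of $Q$. Then $f=\mathbb Ef_Q(\cdot-S)$ is nondecreasing on $(-\infty,m_Q]$, so it has a maximizer in $[m_Q,\infty)$. Thus $m_Q\le0$. It follows that $f_Q$, and with it each $f_{Q-a_kS}=\mathbb Ef_Q(\cdot+a_kS)$, is nonincreasing on $[0,\infty)$.

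Therefore $h'(0)\le0$ in Lemma A.1. Transferring mass from $\lambda_j$ to the largest eigenvalue does not decrease $P(Q>0)$. Finitely many such transfers lead to rank one. ∎

### A.4. Completion of the proof of Theorem 3.1, and proof of Corollary 3.1

Let $p_1$ be the right side of (3.1). Put $\bar G(x)=P(Z_0^2>x)$, $\beta_1=\sum b_k$ and $\beta_2=\sum b_k^2$. The function
$$
g(x)=e^{x/2}\bar G(x)=\frac2\pi\int_0^{\pi/2}e^{-(x/2)\cot^2\theta}\,d\theta
$$
is convex and decreasing. Exponential tilting and Jensen's inequality give
$$
p_1=\prod_k(1-b_k)^{1/2}\;\mathbb E\,g\Big(\sum_kb_kZ_k^2\Big)\ge\prod_k(1-b_k)^{1/2}\,g(\beta_1). \tag{A.5}
$$

Suppose both (A) and (B) fail. Then $b_k<5/7$, so $-\log(1-b_k)\le b_k+1.06\,b_k^2$. Also $\beta_1<3-\beta_2/2$ and $\beta_2\le\frac57\beta_1$, whence $\beta_2<30/19$. Using $g(\beta_1)\ge g(3)$ in (A.5),
$$
p_1\ge\bar G(3)\,e^{(3-\beta_1)/2-0.53\beta_2}\ge\bar G(3)\,e^{-0.28\beta_2}>0.0832\times0.642>0.05 .
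$$
So $p_1\le0.05$ implies (A) or (B). This proves Theorem 3.1. ∎

For Corollary 3.1(i), the elements $\xi_0=B(1)$ and $\xi_k=\sqrt2\int_0^1\cos(\pi kr)\,dB(r)$ are i.i.d. The integral in the statement equals $\sum_k(\pi k)^{-2}\|\xi_k\|^2$. Thus $a_k=c/(\pi k)^2$, and (A) holds for $c\ge5\pi^2/2$.

For these weights, with $y=\sqrt c$, we have $\prod(1-b_k)=y/\sinh y$ and $\beta_1=(y\coth y-1)/2$. Then (A.5) gives $P(W_1>5\pi^2/2)>0.11$, so $c_{0.10}>5\pi^2/2$. Part (ii) follows from the Helmert transformation, with $n-1$ equal weights. ∎

### A.5. Proof of Theorem 3.2

All bounds below are uniform over $\mathcal P$. Regard $\mathbf S(r)=\sqrt{N_2}\{\hat\vartheta(r)-r\vartheta\}$ as an element of the Hilbert space $\mathbb L=L^2([0,1],dr+\delta_1;\mathbb H)$, where $\delta_1$ is the unit mass at $1$. We have
$$
\mathbf S(r)=\sum_tu_t(r)L_t\zeta_t ,
$$
where the linear maps $L_t$ are constant on each of the segments $t\le N_2$ and $t>N_2$. They satisfy $\|L_t\|^2\le2/N_2$ and $\sum_t\|L_t\|^2\le3$.

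*Step 1: independent blocks.* Let $\mathcal F_0=\sigma(\varepsilon_0,\varepsilon_{-1},\dots)$, and let $\|\cdot\|_2$ be the root mean square norm. For a centered stationary causal sequence $e_t$ and linear maps $M_t$, bounding each covariance gives
$$
\mathbb E\Big\|\sum_tM_te_t\Big\|^2\le2\|e_0\|_2\sum_{h\ge0}\|\mathbb E(e_h\mid\mathcal F_0)\|_2\,\sum_t\|M_t\|^2. \tag{A.6}
$$
Put $\zeta_t^{[m]}=\mathbb E(\zeta_t\mid\varepsilon_t,\dots,\varepsilon_{t-m+1})$. Then $\|\zeta_0-\zeta_0^{[m]}\|_2\le\nu_m$. For $h\ge1$, both $\mathbb E(\zeta_h\mid\mathcal F_0)$ and $\mathbb E(\zeta_h^{[m]}\mid\mathcal F_0)$ have norm at most $\nu_h$. By (A.6), $\mathbb E\|\mathbf S\|_{\mathbb L}^2=O(1)$, and replacing $\zeta_t$ by $\zeta_t^{[m]}$ costs $O(\nu_m)$ in mean square.

Cut segment $s\in\{1,2\}$ into $J_s$ complete blocks of length $\ell>m$. Discard the remainder and the last $m$ terms of each block. On the $j$th block replace $u_t(r)$ by $1\{r\ge j/J_s\}$. For each $r$, this last change affects $O(\ell)$ indices. By (A.6), these changes cost $O(m/\ell+\ell/N_2)$ in mean square. We are left with
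$$
\mathbf T(r)=\sum_{s,j}1\{r\ge j/J_s\}\,\chi_{sj},
$$
where the block sums $\chi_{sj}$ are centered, independent, and identically distributed within each segment.

*Step 2: Gaussian replacement.* Fix $m$ and $\ell$. Let $\varphi:\mathbb L\to\mathbb R$ have bounded derivatives up to order three. Replace the $\chi_{sj}$ one at a time by Gaussian elements with the same covariance. By Taylor's formula, $\mathbb E\varphi(\mathbf T)$ changes by at most
$$
C\sum_{s,j}\Big\{\mathbb E\min\big(\|\chi_{sj}\|^2,\|\chi_{sj}\|^3\big)+\big(\mathbb E\|\chi_{sj}\|^2\big)^{3/2}\Big\}.
$$
This tends to zero by uniform integrability and the bounds on $L_t$.

The Gaussian sum for segment $s$ has the form $B_s(\lfloor rJ_s\rfloor/J_s)$ for a Brownian motion $B_s$, with $B_s=0$ if $J_s=0$. It differs from $B_s(r)$ by $O(\ell/N_2)$ in mean square. The sum $B=B_1+B_2$ is again a Brownian motion.

Now let $m$ and $\ell/m$ tend to infinity slowly. We obtain Brownian motions $B$, depending on the law and the sample sizes, such that
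$$
\mathbb E\varphi(\mathbf S)-\mathbb E\varphi(B)\to0. \tag{A.7}
$$
The replacement preserves covariances, so (A.7) also holds for bounded quadratic forms $\varphi$. Assumption 3.2 then gives $\mathbb E\|B(1)\|^2\ge\tau>0$ eventually.

Let $J(x)=\int_0^1\|x(r)-rx(1)\|^2dr$. Since $\mathbb EJ(B)=\mathbb E\|B(1)\|^2/6$, part (ii) follows. Part (iii) follows from Markov's inequality, because $R$ and $\|\hat\vartheta-\vartheta\|$ are $O_P(N_2^{-1/2})$.

*Step 3: coverage.* Put $\mathcal Q(x)=\|x(1)\|^2-c_\alpha J(x)$. Apply (A.7) to a smooth step function of $\mathcal Q(x)$ multiplied by a smooth cutoff in $\|x\|_{\mathbb L}^2$. As the second moments are bounded, the cutoff can be removed. Thus, for every $\epsilon>0$,
$$
P\{\mathcal Q(\mathbf S)>0\}\le P\{\mathcal Q(B)>-\epsilon\}+o(1).
$$
Take $\eta>0$ with $c_\alpha-\eta\ge5\pi^2/2$. By Corollary 3.1(i),
$$
P\{\mathcal Q(B)>-\epsilon\}\le P(W_1>c_\alpha-\eta)+P\{J(B)\le\epsilon/\eta\}.
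$$
The variable $J(B)$ is a weighted sum of independent copies of $J(b)$, with total weight at least $\tau$. Markov's and Jensen's inequalities give
$$
P\{J(B)\le y\}\le e\,\mathbb E\exp\{-\tau J(b)/y\},
$$
which tends to zero as $y\to0$. Letting $\epsilon\to0$ and then $\eta\to0$ proves the bound in (i).

In the one-dimensional case, $B$ is a multiple of $b$ with variance at least $\tau$. The same smoothing from below then shows that the probability tends to $\alpha$. ∎

### A.6. Proof of Corollary 3.2

Put $e_X=\|\hat C_X-C_X\|$ and $e_Y=\|\hat C_Y-C_Y\|$. By Theorem 3.2, $e_X^2+e_Y^2\le R_*^2$ with probability at least $1-\alpha-o(1)$. We show that no true hypothesis is rejected on this event.

The Hoffman–Wielandt inequality for positive compact operators [3] states that $\sum_j(\hat\lambda_X^j-\lambda_X^j)^2\le e_X^2$. So if the eigenvalues agree on $I$, the left side of (2.2) is at most $(e_X+e_Y)^2\le2R_*^2$.

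If $\phi$ is a unit eigenfunction of $C_X$ for $\lambda_X^j$, then
$$
\hat g_{X,j}\sin\angle(\phi,\hat\phi_X^j)\le\|(\hat C_X-\hat\lambda_X^j)\phi\|\le2e_X ,
$$
as in Davis and Kahan [6]. If $\phi$ is also an eigenfunction of $C_Y$ for $\lambda_Y^j$, the triangle and Cauchy–Schwarz inequalities exclude (2.3).

The consistency statements follow from the same two bounds, since $e_X$, $e_Y$ and $R_*$ are $O_P(N_2^{-1/2})$. ∎

### A.7. Proof of Theorem 3.3

The S-inequality [13] implies the following for a nonzero centered Gaussian element $\xi$ of a separable Banach space. If $P(\|\xi\|\le x)=P(|Z_0|\le z)$, then
$$
P(\|\xi\|\le tx)\le P(|Z_0|\le tz)\qquad(0\le t\le1),
$$
and the reverse inequality holds for $t\ge1$.

The distribution function of $\|\xi\|$ is continuous and strictly increasing on $[0,\infty)$. So $\|\xi\|\overset d=q(|Z_0|)$ for a strictly increasing function $q$. The S-inequality says that $q(y)/q(z)\ge y/z$ for $y\le z$. For $y\ge z$ we have $q(y)/q(z)\ge1$. Hence, for all $y,z>0$,
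$$
\psi\{q(y)/q(z)\}\ge\psi(y/z), \tag{A.8}
$$
with equality when $\psi$ is the indicator.

The elements $\sqrt{N_2}(\hat\vartheta-\vartheta,\hat\xi_1,\dots,\hat\xi_k)$ converge jointly to i.i.d. copies of $B(1)$, for each $k$. The function $\psi$ is bounded and has only countably many discontinuities, and the weights are summable. Therefore $T_\psi(\vartheta)$ converges in law to
$$
\sum_k(\pi k)^{-2}\,\psi\{q(|Z_k|)/q(|Z_0|)\}.
$$
By (A.8), this limit is at least $T_\psi^0$, with equality for the indicator.

Given $Z_0$, the variable $T_\psi^0$ is an infinite weighted sum of nondegenerate i.i.d. variables. By Lévy's theorem on random series it has no atoms. Thus $P(T_\psi^0\le t_{\psi,\alpha})=\alpha$ and $t_{\psi,\alpha}>0$, which gives the two statements about the level. If $\vartheta\ne0$, each ratio $\|\hat\xi_k\|/\|\hat\vartheta\|$ tends to zero in probability, and so does $T_\psi(0)$. ∎
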